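\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}

\def\C{\mathbb C}
\def\D{\mathbb D}
\def\H{\mathcal H}
\def\Q{\mathcal Q}
\def\Lip{\operatorname{Lip}}

\title{A short proof of the removability theorem for H\"older continuous
quasiregular mappings in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Clop proved that compact planar sets of zero Hausdorff measure in dimension
$\frac{2}{K+1}(1+\alpha K)$ are removable for $\alpha$-H\"older continuous
$K$-quasiregular mappings. We deduce this from Morera's theorem, Harnack's
inequality and classical properties of quasiconformal mappings. No area
distortion or higher integrability theorem is needed.
\end{abstract}

\section{Introduction}

For $0<\alpha\leq1$, let $\Lip_\alpha(\C)$ be the class of functions
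$f:\C\to\C$ for which $|f(z)-f(w)|/|z-w|^\alpha$ is bounded on
$0<|z-w|<1$. Dolzhenko \cite{Do}, for $\alpha<1$, and Uy \cite{U}, for
$\alpha=1$, showed that the compact sets $E$ removable for holomorphic functions
in this class are exactly those whose Hausdorff measure $\H^{1+\alpha}(E)$
vanishes.

Fix $K\geq1$ and write $k=\frac{K-1}{K+1}$. A continuous $W^{1,2}_{loc}$ function
$f$ on an open set is \emph{$K$-quasiregular} if
$\overline\partial f=\mu\,\partial f$ almost everywhere for some measurable
$\mu$ with $|\mu|\leq k$, called its Beltrami coefficient. It is
\emph{$K$-quasiconformal} if it is also a homeomorphism. A compact set $E$ is
\emph{removable for $K$-quasiregular mappings in $\Lip_\alpha$} if every
$f\in\Lip_\alpha(\C)$ that is $K$-quasiregular off $E$ is $K$-quasiregular in
$\C$.

Improving on results of Koskela and Martio \cite{KM} and of Kilpel\"ainen and
Zhong \cite{KZ}, Clop \cite{C} proved that $E$ is removable whenever
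$\H^d(E)=0$, where
\begin{equation}\label{index}
d=\frac{2}{K+1}(1+\alpha K)=(1-k)+\alpha(1+k).
\end{equation}
This is sharp: for $\alpha<1$, Clop and Uriarte-Tuero \cite{CU} constructed
nonremovable sets with $0<\H^d(E)<\infty$. The aim of this note is to give a
simpler proof of Clop's theorem.

The argument in \cite{C} starts from an idea of Astala \cite{A}, also used in
\cite{ACMOU}. One covers $E$ by small disks, sets the Beltrami coefficient of $f$
equal to zero on them, and takes a quasiconformal solution $\phi$ of the modified
equation. The distribution $\overline\partial(f\circ\phi^{-1})$ is then estimated
with a partition of unity. This estimate and the passage to the limit use a
doubling property of the square root of the Jacobian and three results of the
sharp $L^p$ theory: Astala's higher integrability theorem \cite{A}, its
borderline version due to Astala and Nesi \cite{AN}, and the invertibility of
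Beltrami operators \cite{AIS}. The first of these now also follows from the
solution of Iwaniec's conjecture \cite{Iw}, which we do not use.

We keep the starting idea and dispense with all of these tools, by making two
changes. First, we integrate $f\circ\phi^{-1}$ around rectangles, as in the
classical dyadic proof of removability for holomorphic functions (see
\cite{Do,G}). Then $\phi$ enters the estimate only through its derivatives at the
centers of the disks, and these finitely many numbers are controlled by one
application of Harnack's inequality. Second, we never identify the limit of the
mappings $\phi$. Any quasiconformal limit will do, so a normal family argument
replaces the convergence lemma of \cite{C}.

\section{A sufficient condition for $\Lip_\alpha$ removability}

We write $\D$ for the unit disk, $D(z,r)$ for the open disk of center $z$ and
radius $r$, and $3D(z,r)=D(z,3r)$. Rectangles and dyadic squares are closed, with
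sides parallel to the axes. In this note a quasiconformal mapping
$\phi:\C\to\C$ is called \emph{principal} if it is conformal outside
$\overline\D$ and $\phi(z)=z+O(1/z)$ at infinity. By the classical area theorem,
$\phi(\D)$ then has area at most $\pi$. We use four textbook facts, which can be
found in \cite[Chapters 3 and 5]{AIM}.

\begin{itemize}
\item[(a)] \emph{Existence} \cite{AB}. Let $\nu$ be measurable, with $|\nu|\leq1$
and $\nu=0$ outside $\D$. For each $\lambda\in\D$ there is a unique principal
mapping $\phi_\lambda$ with Beltrami coefficient $\lambda\nu$. The function
$\phi_\lambda(z)$ is continuous in $(\lambda,z)$ and holomorphic in $\lambda$.

\item[(b)] \emph{Factorization.} If a quasiregular $f$ and a quasiconformal
$\phi$ solve the same Beltrami equation in an open set $U$, then
$f\circ\phi^{-1}$ is holomorphic in $\phi(U)$. Conversely, if $F$ is holomorphic
and $\phi$ is $K$-quasiconformal, then $F\circ\phi$ is $K$-quasiregular.

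\item[(c)] \emph{Quasisymmetry.} There is an increasing function $\eta$,
depending only on $K$, such that if $g$ is a $K$-quasiconformal mapping of $\C$,
or the inverse of one, then
$$|x-z|\leq t\,|y-z|\quad\Longrightarrow\quad
|g(x)-g(z)|\leq\eta(t)\,|g(y)-g(z)|.$$

\item[(d)] \emph{Compactness.} Every sequence of principal $K$-quasiconformal
mappings has a subsequence $\phi_n$ such that $\phi_n\to\phi$ and
$\phi_n^{-1}\to\phi^{-1}$ locally uniformly, for some $K$-quasiconformal
$\phi:\C\to\C$.
\end{itemize}

The following lemma is a discrete, dual form of the inequality of Astala and Nesi
\cite{AN}. Its proof uses the method of Astala \cite{A}, as simplified by
Eremenko and Hamilton \cite{EH}.

\begin{lem}\label{disks}
Let $D_j=D(z_j,r_j)$ be finitely many disjoint disks in $\D$, and let $\phi$ be a
principal $K$-quasiconformal mapping that is conformal in each $D_j$. Then, for
any numbers $b_j>0$,
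$$\Big(\sum_j b_j\,r_j\,|\phi'(z_j)|\Big)^{1+k}\leq\sum_j r_j^{1-k}\,b_j^{1+k}.$$
\end{lem}

\begin{proof}
Write the Beltrami coefficient of $\phi$ as $k\nu$, where $|\nu|\leq1$ and
$\nu=0$ on the disks $D_j$ and outside $\D$. The mappings $\phi_\lambda$ of (a)
are conformal in each $D_j$, with $\phi_0(z)=z$ and $\phi_k=\phi$. Put
$a_j(\lambda)=r_j\phi_\lambda'(z_j)$. This function has no zeros, and it is
holomorphic in $\D$ by (a) and Cauchy's formula. By the mean value inequality and
the area theorem,
$$\sum_j|a_j(\lambda)|^2\leq\frac1\pi\sum_j\int_{D_j}|\phi_\lambda'|^2
=\frac1\pi\sum_j\operatorname{area}\phi_\lambda(D_j)\leq1.$$
Let $S=\sum_jb_j|a_j(k)|$ and $p_j=b_j|a_j(k)|/S$, so that $\sum_jp_j=1$. By
concavity of the logarithm, the harmonic function
$$u(\lambda)=\sum_jp_j\log\frac{|a_j(\lambda)|^2}{p_j}$$
satisfies $u\leq\log\sum_j|a_j|^2\leq0$ in $\D$. Harnack's inequality therefore
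gives $(1+k)\,u(k)\leq(1-k)\,u(0)$. Substituting $|a_j(k)|=Sp_j/b_j$ and
$a_j(0)=r_j$, and using concavity again, we obtain
\[
(1+k)\log S\leq\sum_jp_j\log\frac{r_j^{1-k}b_j^{1+k}}{p_j}
\leq\log\sum_jr_j^{1-k}b_j^{1+k}.\qedhere
\]
\end{proof}

\begin{theo}[Clop \cite{C}]\label{main}
Let $0<\alpha\leq1$, $K\geq1$ and $d=\frac{2}{K+1}(1+\alpha K)$. Every compact
set $E\subset\C$ with $\H^d(E)=0$ is removable for $K$-quasiregular mappings in
$\Lip_\alpha$.
\end{theo}

\begin{proof}
Let $f\in\Lip_\alpha(\C)$ be $K$-quasiregular off $E$. After rescaling we have
$E\subset\D$, and it suffices to show that $f$ is $K$-quasiregular in $\D$. Let
$\mu$ be the Beltrami coefficient of $f$ on $\D\setminus E$, extended by zero.
Below, $C$ denotes constants that depend only on $K$ and on the H\"older constant
of $f$ in $\D$.

Given $\varepsilon>0$, cover $E$ by finitely many disks in $\D$ such that the
$d$-th powers of their radii have sum less than $\varepsilon$. By Vitali's
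covering lemma, there are disjoint disks $D_j=D(z_j,r_j)$ among them with
$E\subset\bigcup_j3D_j$. Let $\phi=\phi^\varepsilon$ be the principal mapping
whose Beltrami coefficient is $0$ on $\bigcup_jD_j$ and $\mu$ elsewhere. The
function $F=f\circ\phi^{-1}$ is continuous, and by (b) it is holomorphic in
$\phi(\D\setminus\bigcup_j\overline{3D_j})$. We claim that
\begin{equation}\label{claim}
\Big|\int_{\partial R}F(w)\,dw\Big|\leq C\,\varepsilon^{1/(1+k)}
\qquad\text{for every rectangle }R\subset\phi(\D).
\end{equation}

Put $w_j=\phi(z_j)$. The maximum principle for $(z-z_j)/(\phi(z)-w_j)$ in $D_j$
gives a point $\zeta_j\in\partial D_j$ with
$$\rho_j:=|\phi(\zeta_j)-w_j|\leq r_j\,|\phi'(z_j)|.$$
Let $\Q_j$ be the family of dyadic squares with side length in
$(\rho_j/2,\rho_j]$ that meet $\phi(\overline{3D_j})$. Applying (c) to $\phi$
with $y=\zeta_j$ and $z=z_j$, we see that $\phi(\overline{3D_j})$ lies within
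distance $C\rho_j$ of $w_j$. So $\Q_j$ has at most $C$ members, and each of their
points $w$ satisfies $|w-w_j|\leq C\rho_j$. Applying (c) to $\phi^{-1}$ with
$y=\phi(\zeta_j)$ and $z=w_j$, we get $|\phi^{-1}(w)-z_j|\leq Cr_j$ for these
points. Hence $|F-f(z_j)|\leq Cr_j^\alpha$ on $Q\cap R$ for every $Q\in\Q_j$.
Since $Q\cap R$ is a rectangle (possibly degenerate or empty) of perimeter at
most $4\rho_j$,
$$\Big|\int_{\partial(Q\cap R)}F\,dw\Big|
=\Big|\int_{\partial(Q\cap R)}\big(F-f(z_j)\big)\,dw\Big|
\leq C\,r_j^{1+\alpha}\,|\phi'(z_j)|.$$
The maximal squares of the finite family $\bigcup_j\Q_j$ have disjoint interiors,
and $F$ is holomorphic at every point of $R$ outside them. By Cauchy's theorem,
$\int_{\partial R}F\,dw$ is the sum of the integrals
$\int_{\partial(Q\cap R)}F\,dw$ over these maximal squares. Now Lemma \ref{disks}
with $b_j=r_j^\alpha$, together with \eqref{index}, yields
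$$\Big|\int_{\partial R}F\,dw\Big|\leq C\sum_jr_j^{1+\alpha}\,|\phi'(z_j)|
\leq C\Big(\sum_jr_j^d\Big)^{1/(1+k)},$$
which proves \eqref{claim}.

By (d), along some sequence $\varepsilon\to0$ we have
$(\phi^\varepsilon)^{-1}\to\Phi^{-1}$ locally uniformly, where $\Phi:\C\to\C$ is
$K$-quasiconformal. Any rectangle $R\subset\Phi(\D)$ then lies in
$\phi^\varepsilon(\D)$ from some point on, so \eqref{claim} gives
$\int_{\partial R}f\circ\Phi^{-1}\,dw=0$ in the limit. By Morera's theorem,
$f\circ\Phi^{-1}$ is holomorphic in $\Phi(\D)$. Thus
$f=(f\circ\Phi^{-1})\circ\Phi$ is $K$-quasiregular in $\D$, by (b).
\end{proof}

The proof reaches the critical measure $\H^d$, and not just the dimensions below
$d$, because the bound $\sum_j|a_j(\lambda)|^2\leq1$ in Lemma \ref{disks} does
not deteriorate as $|\lambda|\to1$. This is what is gained by making $\phi$
conformal in the disks.

The extension to other moduli of continuity noted in \cite{C} follows in the same
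way. Suppose that $|f(z)-f(w)|\leq\omega(|z-w|)$ for $|z-w|<1$, where $\omega$ is
continuous, nondecreasing and vanishes only at $0$. Dividing the segment from
$z_j$ to $\phi^{-1}(w)$ into at most $C$ pieces of length at most $r_j$ gives
$|F-f(z_j)|\leq C\omega(r_j)$ on $Q\cap R$. Taking $b_j=\omega(r_j)$ in Lemma
\ref{disks}, we find that $E$ is removable as soon as $\H^h(E)=0$ for the gauge
$h(t)=t^{1-k}\omega(t)^{1+k}$.

\end{document}
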